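\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Sn{\mathfrak S_n}
\def\F{\mathcal F}
\def\one{\mathbf 1}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cohomological rigidity of Hessenberg varieties]{Cohomological rigidity of regular semisimple Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the cohomological rigidity problem for regular semisimple Hessenberg varieties in Lie type $A$. Two such varieties have isomorphic integral cohomology rings if and only if the graphs of their Hessenberg functions are isomorphic, and in that case they are diffeomorphic. No condition is imposed on the Hessenberg functions. In particular, we obtain the classification of these varieties up to diffeomorphism and up to homotopy equivalence.
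\end{abstract}

\maketitle

\section{Introduction}

Hessenberg varieties are subvarieties of the flag variety whose topology is closely tied to the combinatorics of graphs. Let $h$ be a Hessenberg function on $[n]=\{1,\dots,n\}$, that is, a nondecreasing map $h:[n]\to[n]$ with $h(i)\ge i$, and let $S$ be a diagonal $n\times n$ matrix with distinct eigenvalues. The \textbf{regular semisimple Hessenberg variety} of $h$ is
\[
X(h)=\Hess(S,h):=\{V_\bullet\in Flag(\C^n)\mid SV_i\subset V_{h(i)}\ \text{for all } i\in[n]\}.
\]
It is a smooth projective variety (\cite{DPS}). The flag variety and the permutohedral variety are both of this form. The \textbf{graph} $G_h$ of $h$ has vertex set $[n]$ and edges $\{j,i\}$ for $j<i\le h(j)$. Its chromatic quasisymmetric function describes Tymoczko's representation of $\Sn$ on the cohomology of $X(h)$ (\cite{Ty,SW,BC,GP}).

The \textbf{cohomological rigidity problem} for a family of manifolds asks whether two members with isomorphic integral cohomology rings must be diffeomorphic. Masuda and Suh posed it for toric manifolds (\cite{MSu}). The answer is affirmative for Bott manifolds (\cite{CHJ}), while counterexamples among general toric manifolds have recently been announced (\cite{FGIL}). Among subvarieties of the flag variety, Develin, Martin and Reiner classified Ding's Schubert varieties by their integral cohomology rings (\cite{DMR}). In all these families the cohomology ring is generated in degree two and has a classical presentation.

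The situation for $X(h)$ is different. Its cohomology ring is rarely generated in degree two (\cite{MSa}), and its second Betti number can be exponential in $n$ (\cite{CHL,AMS}). Explicit presentations have been given in special cases, such as $h=(h(1),n,\dots,n)$ in \cite{AHM}, and for the $\Sn$-invariant subring (\cite{AHHM}). Additive invariants are not enough for a classification, since non-isomorphic graphs can give the same Betti numbers and even the same graded representation (Example~\ref{ex:kite}). On the algebro-geometric side, automorphism groups were studied in \cite{JMSSZ,MSZ}, and the moduli of the Hessenberg varieties of codimension one were determined in \cite{BEH}. Those results use the torus action or the complex structure, neither of which need be preserved by a diffeomorphism.

In this paper, we prove that \emph{the graded ring $H^*(X(h);\Z)$ determines the graph $G_h$ up to isomorphism, and hence determines the diffeomorphism type of $X(h)$} (Theorem~\ref{thm:main}). The result has three features: (1) it holds for all Hessenberg functions; (2) the ring isomorphism need not preserve the $\Sn$-action, the tautological classes or any characteristic class; (3) it classifies these varieties up to homotopy equivalence as well. The proof needs no presentation of the whole ring. We compute the quadratic relations among the classes of degree two by localization at the fixed points. The relations which factor into linear forms cut out a subset of $H_2(X(h);\R)$, and this subset contains one family of root lattices for each $2$-connected piece of $G_h$. Each lattice yields the graph of its piece, and the incidences among the lattices tell us how the pieces are attached.

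The paper is arranged as follows. Section~2 collects the known results which we use. In Section~3 we determine the quadratic relations and characterize the root lattices. In Section~4 we reconstruct the graph and prove the main theorem.

\section{Background and notations}

Homology and cohomology have integer coefficients unless we indicate otherwise. We write $[l,r]=\{l,l+1,\dots,r\}$, and $w[i]=\{w(1),\dots,w(i)\}$ for $w\in\Sn$. For $k\notin I$, we abbreviate $I\cup\{k\}$ to $I+k$.

\subsection{Hessenberg varieties and their graphs}\label{subsec:graphs}

The varieties $\Hess(S,h)$ form a smooth proper family over the connected space of matrices $S$, so the diffeomorphism type of $X(h)$ does not depend on $S$.

\begin{theorem}[\cite{DPS}]\label{thm:DPS}
The variety $X(h)$ is smooth, and its complex dimension is the number $d$ of edges of $G_h$. Its cohomology is free of total rank $n!$ and vanishes in odd degrees. It is connected if and only if $G_h$ is connected. If $G_h$ is a path, then $X(h)$ is the permutohedral variety, whose Poincar\'e polynomial is the $n$-th Eulerian polynomial.
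\end{theorem}

We call $h$ \textbf{connected} if $G_h$ is connected. In general, let $h_1,\dots,h_s$ be the Hessenberg functions of the components of $G_h$, of sizes $n_1,\dots,n_s$. If $h(j)=j$, then $V_j$ must be a coordinate subspace. Hence $X(h)$ has $n!/(n_1!\cdots n_s!)$ components, each diffeomorphic to $X(h_1)\times\dots\times X(h_s)$.

The \textbf{transpose} $h^*$ is the Hessenberg function whose graph is obtained from $G_h$ by the relabeling $i\mapsto n+1-i$. Taking orthogonal complements for the standard bilinear form gives an isomorphism $X(h)\cong X(h^*)$. The uniqueness of the vertex order of a connected proper interval graph, up to reversal and permutations of twins, can be stated as follows.

\begin{proposition}[\cite{Ro}, see also \cite{DHH}]\label{prop:Roberts}
If $h$ and $h'$ are connected and $G_h\cong G_{h'}$, then $h'=h$ or $h'=h^*$.
\end{proposition}

Let $h$ be connected. We call $c\in[n]$ a \textbf{cut} if there is no edge $\{i,j\}$ with $i<c<j$. Thus $1$ and $n$ are cuts, and $c\ge2$ is a cut if and only if $h(c-1)=c$. If $l<r$ are consecutive cuts, we call the interval $[l,r]$ a \textbf{bridge} when $r=l+1$ and a \textbf{block} when $r\ge l+2$. Its \textbf{levels} are the integers $l,\dots,r-1$. Each edge of $G_h$ lies in a block or a bridge. For a block $B$, we denote by $h_B$ the Hessenberg function of the subgraph induced on $B$. Its only cuts are the two endpoints of $B$.

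\begin{example}\label{ex:kite}
The function $(2,4,5,5,5)$ has the bridge $[1,2]$ and the block $[2,5]$. The function $(3,3,5,5,5)$ has the blocks $[1,3]$ and $[3,5]$. Their non-edges form the rook equivalent boards $(3,1)$ and $(2,2)$. By the formula of \cite{AN}, the two graphs have the same chromatic quasisymmetric function, so the two varieties have isomorphic graded $\mathfrak S_5$-representations.
\end{example}

\subsection{Torus equivariant cohomology of $X(h)$}

The diagonal torus $T$ acts on $X(h)$. Its fixed points are the coordinate flags, which we identify with the permutations $w\in\Sn$.

\begin{proposition}[{\cite{Ty}; see \cite[Proposition 2.3 and Remark 2.4]{AHM} for $\Z$-coefficients}]\label{prop:GKM}
Restriction to the fixed points identifies $H_T^*(X(h))$ with the ring of maps $f:\Sn\to\Z[t_1,\dots,t_n]$ such that $f(w)-f(w(i\ j))$ is divisible by $t_{w(i)}-t_{w(j)}$ for every $w$ and every edge $\{i,j\}$ of $G_h$. Moreover, $H^*(X(h))=H_T^*(X(h))/(t_1,\dots,t_n)$.
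\end{proposition}

We use the same symbol for an equivariant class and for its image in ordinary cohomology. The tautological classes $x_1,\dots,x_n$ are given by $x_i(w)=t_{w(i)}$.

\subsection{The subring generated by the tautological classes}

\begin{theorem}[{\cite[Theorems A and B]{AHHM}}]\label{thm:AHHM}
The kernel $\mathfrak a_h$ of the homomorphism $\Q[x_1,\dots,x_n]\to H^*(X(h);\Q)$ is generated by
\[
f_j=\sum_{k=1}^{j}x_k\prod_{i=j+1}^{h(j)}(x_k-x_i)\qquad(1\le j\le n).
\]
\end{theorem}

In particular, $\Q[x_1,\dots,x_n]/\mathfrak a_h$ is an Artinian complete intersection. It therefore satisfies Poincar\'e duality, with top polynomial degree $\sum_j(h(j)-j)=d$.

Put $\Delta_h=\prod_{j<i\le h(j)}(x_j-x_i)$. For a homogeneous polynomial $g$, let
\begin{equation}\label{eq:loc}
\langle g\rangle_h:=\sum_{w\in\Sn}\frac{g(t_{w(1)},\dots,t_{w(n)})}{\Delta_h(t_{w(1)},\dots,t_{w(n)})}.
\end{equation}
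By the localization formula (\cite{AB}), this is zero if $\deg g<d$, and it is the integral of $g$ over $X(h)$, up to a fixed sign, if $\deg g=d$.

\section{Quadratic relations in $H^*(X(h))$}

In Sections \ref{subsec:two}--\ref{subsec:K}, we assume that $h$ is connected and $n\ge2$, and we write $X=X(h)$.

\subsection{Classes of degree two}\label{subsec:two}

For an integer-valued function $\zeta$ on the subsets of $[n]$ with $\zeta(\emptyset)=0$, put
\begin{equation}\label{eq:u}
u_\zeta(w):=\sum_{i=1}^n\bigl(\zeta(w[i])-\zeta(w[i-1])\bigr)t_{w(i)}
=\sum_{i=1}^n\zeta(w[i])\,(t_{w(i)}-t_{w(i+1)}),
\end{equation}
where $t_{w(n+1)}=0$. Let $\F$ be the group of those $\zeta$ such that, for each block, there are integers $m_k$ and $\gamma_j$ with
\begin{equation}\label{eq:affine}
\zeta(I)=\sum_{k\in I}m_k+\gamma_{|I|}\qquad\text{whenever $|I|$ is a level of the block.}
\end{equation}
The next lemma is the description of $H^2_T(X)$ by Ayzenberg, Masuda and Sato (\cite{AMS}), rewritten in terms of set functions as is usual for generalized permutohedra. We include a short proof of this form.

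\begin{lemma}\label{lem:H2}
The map $\zeta\mapsto u_\zeta$ is an isomorphism $\F\to H^2_T(X)$.
\end{lemma}

\begin{proof}
Let $f\in H_T^2(X)$. Each $\{j,j+1\}$ is an edge, so the sum of the coefficients of $t_{w(1)},\dots,t_{w(i)}$ in $f(w)$ is unchanged when $w$ is replaced by $w(j\ j+1)$ with $j\neq i$. This sum thus depends only on $w[i]$, and $f=u_\zeta$ for a unique $\zeta$.

The sum of all coefficients of $u_\zeta(w)$ is independent of $w$. Hence $u_\zeta$ satisfies the condition of Proposition~\ref{prop:GKM} for an edge $\{i,j\}$, $i<j$, if and only if $t_{w(p)}$ has the same coefficient in $u_\zeta(w)$ and $u_\zeta(w(i\ j))$ for all $w$ and all $i<p<j$. Put $D_{ab}(U)=\zeta(U+a)-\zeta(U+b)$. Then $u_\zeta\in H_T^2(X)$ if and only if, for each $p$ which is not a cut,
\[
D_{ab}(U)=D_{ab}(U+k)\qquad(|U|=p-2,\ \ a,b,k\notin U\text{ distinct}).
\]
For a block $[l,r]$, the conditions with $l<p<r$ say that $D_{ab}$ takes a constant value $d_{ab}$ on the subsets of $[n]\setminus\{a,b\}$ of sizes $l-1,\dots,r-2$. Since $l-1\le n-3$, we can evaluate on a set avoiding $a,b,k$ to get $d_{ab}+d_{bk}=d_{ak}$. So $d_{ab}=m_a-m_b$ for some integers $m_a$, which gives \eqref{eq:affine}. The converse is clear.
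\end{proof}

Let $\one[\,\cdot\,]$ denote the indicator of a condition on $I$. Under Lemma~\ref{lem:H2}, $x_i$ corresponds to $\one[\,|I|\ge i\,]$ and $t_k$ to $\one[\,k\in I\,]$. For a cut $c$, an element $k\in[n]$, and a set $J$ whose size is the level of a bridge, define
\[
a_{c,k}\leftrightarrow\one[\,k\in I,\ |I|<c\,],\qquad
b_{c,k}\leftrightarrow\one[\,k\notin I,\ |I|\ge c\,],\qquad
\tau_J\leftrightarrow\one[\,I=J\,].
\]
Explicitly,
\begin{equation}\label{eq:a}
a_{c,k}(w)=\begin{cases}t_k-t_{w(c)}&\text{if }k\in w[c],\\0&\text{otherwise,}\end{cases}
\end{equation}
so these are among the classes $y_{j,k}$ of \cite{AHHM}. The $x_i$, $a_{c,k}$ and $\tau_J$ generate $\F$. In $H^2(X)$ we have
\begin{equation}\label{eq:linear}
b_{c,k}=a_{c,k}+x_c,\qquad \sum_{k=1}^n a_{c,k}=x_1+\dots+x_{c-1}-(c-1)x_c.
\end{equation}

\subsection{Reducible relations and their zero set}

Put $N=H_2(X)$ and $N_\R=N\otimes\R$. We regard $\Sym^2H^2(X;\R)$ as the space of quadratic forms on $N_\R$. Define
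\begin{itemize}
\item $K$ to be the kernel of the cup product $\Sym^2H^2(X;\R)\to H^4(X;\R)$,
\item $K_0$ to be the span of those elements of $K$ which are products of two real linear forms,
\item $Z\subset N_\R$ to be the common zero set of $K_0$.
\end{itemize}
\emph{The objects $N$, $K$, $K_0$ and $Z$ depend only on the graded ring $H^*(X)$.}

By \eqref{eq:u}, we have $u_\zeta u_{\zeta'}=0$ if no set in the support of $\zeta$ is comparable under inclusion with a set in the support of $\zeta'$. Hence
\begin{equation}\label{eq:products}
a_{c,k}\,b_{c',k}\in K_0\quad(c\le c'),\qquad \tau_I\tau_J\in K_0\quad(|I|=|J|,\ I\neq J).
\end{equation}

For $e\in N_\R$ put $x(e)=(x_1(e),\dots,x_n(e))$, and write $|x|^2=\sum_ix_i^2$. Since $\sum_ix_i=0$, the form $|x|^2$ takes even values on $N$. For a cut $c$ and a block $B=[l,r]$, put
\[
\lambda_c:=\sum_{i<c}x_i(x_i-x_c),\qquad q_B:=\lambda_r-\lambda_l .
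\]
These forms lie in $K$, because $\lambda_1=0$ and $\lambda_c=f_{c-1}$ for $c\ge2$. We have $\lambda_n=|x|^2$. For a bridge $[j,j+1]$,
\[
\lambda_{j+1}-\lambda_j=(x_j-x_{j+1})(x_1+\dots+x_j)\in K_0.
\]
Therefore
\begin{equation}\label{eq:sum}
\lambda_c=\sum_{B\subset[1,c]}q_B\quad\text{and}\quad |x|^2=\sum_Bq_B\qquad\text{on } Z.
\end{equation}

\begin{lemma}\label{lem:Z}
Let $\Lambda$ be a linear subspace contained in $Z$.
\begin{itemize}
\item[(1)] For each cut $c$ there is a set $I_c\subset[n]$ such that, on $\Lambda$, we have $a_{c,k}=-x_c$ for $k\in I_c$ and $a_{c,k}=0$ for $k\notin I_c$. The set is unique if $x_c|_\Lambda\ne0$. On $\Lambda$ we have
\begin{equation}\label{eq:weight}
x_1+\dots+x_{c-1}=(c-1-|I_c|)\,x_c .
\end{equation}
\item[(2)] If $c<c'$ and neither $x_c$ nor $x_{c'}$ vanishes on $\Lambda$, then $I_c\subset I_{c'}$.
\item[(3)] A point $e\in Z$ is determined by the numbers $x_i(e)$ and $a_{c,k}(e)$. If $x(e)=0$, then $e=0$.
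\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:products}, one of $a_{c,k}$ and $b_{c,k}$ vanishes on $\Lambda$, so (1) follows from \eqref{eq:linear}. If $k\in I_c\setminus I_{c'}$, then $a_{c,k}b_{c',k}=-x_cx_{c'}$ on $\Lambda$, which proves (2).

For a bridge $[j,j+1]$, at most one of the numbers $\tau_J(e)$ with $|J|=j$ is nonzero. Thus the identities
\[
a_{j+1,k}-a_{j,k}=\sum_{|J|=j,\ k\in J}\tau_J\qquad(k\in[n])
\]
determine all of these numbers. This proves the first claim of (3), and the second follows by applying (1) to $\R e$.
\end{proof}

\subsection{Faces}

For $w\in\Sn$ and $1\le i<n$, the flags which agree with $w$ except in dimension $i$ form a projective line in $X$. Let $e(w,i)\in N$ be its class, with the sign for which $x(e(w,i))$ is the $i$-th simple root. If $|i-j|\ge2$, then $e(w,i)$ and $e(w,j)$ come from the two rulings of a copy of $\mathbb P^1\times\mathbb P^1$ in $X$. Restricting relations to this surface, we see that
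\begin{equation}\label{eq:orth}
e(w,i)\text{ and }e(w,j)\text{ are orthogonal for every form in }K\qquad(|i-j|\ge2).
\end{equation}

Let $B=[l,r]$ be a block. The flags in $X$ which agree with $w$ outside the levels of $B$ form a copy of $X(h_B)$. We call the image of $H_2(X(h_B))\to N$ a \textbf{face of $B$}. Let $A(B)$ be the lattice of integer vectors supported on $B$ with coordinate sum zero. It is a root lattice of type $A_{|B|-1}$.

\begin{lemma}\label{lem:face}
Let $\Pi$ be this face, and put $I=w[l-1]$ and $J=w[r]$.
\begin{itemize}
\item[(1)] The map $x$ sends $\Pi$ isomorphically onto $A(B)$. The classes $e(w,i)$ with $l\le i<r$ form a basis of $\Pi$.
\item[(2)] The space $\R\Pi$ lies in $Z$. On it, $q_B=|x|^2$, and $q_C=0$ for every other block $C$.
\item[(3)] For $\Lambda=\R\Pi$, the sets of Lemma~\ref{lem:Z} are $I_l=I$ and $I_r=J$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H2} and Theorem~\ref{thm:AHHM}, the group $H^2(X(h_B))$ is generated by $x_l,\dots,x_r$, with the single relation $x_l+\dots+x_r=0$. The other $x_i$ restrict to zero. This gives (1) and the values of $q_B$ and $q_C$.

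We have $h(j)\ge j+2$ for $l\le j\le r-2$. By Theorem~\ref{thm:AHHM}, every quadratic relation on $X(h_B)$ is therefore a multiple of $|x|^2$. This form is definite of rank at least two, so no nonzero multiple of it is a product of real linear forms. Hence $K_0$ vanishes on $\Pi$. Finally, (3) follows from \eqref{eq:a}.
\end{proof}

All $x_c$ and $a_{c,k}$ with $c\ne l,r$ vanish on $\Pi$. By Lemma~\ref{lem:Z}~(3), the face depends only on the pair $I\subset J$, and we denote it by $\Pi(I,J)$. The same lemma shows that
\begin{equation}\label{eq:intersection}
\Pi(I,J)\cap\Pi(\tilde I,\tilde J)=\{e\in\Pi(I,J)\mid x_l(e)=0\text{ if }I\ne\tilde I,\ \ x_r(e)=0\text{ if }J\neq\tilde J\}.
\end{equation}

\subsection{The space of quadratic relations}\label{subsec:K}

\begin{proposition}\label{prop:K}
The forms $q_B$, where $B$ runs over the blocks, give a basis of $K/K_0$.
\end{proposition}

\begin{proof}
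They are linearly independent modulo $K_0$ by Lemma~\ref{lem:face}~(2). It remains to show that $\dim K/K_0$ is at most the number of blocks. We use real coefficients in this proof.

Lift an element of $K$ to $Q\in\Sym^2\F$. Its image in $H_T^4(X)$ lies in $\sum_kt_kH^2_T(X)$, so we can change the lift to make this image zero. Regard $Q$ as a symmetric function $Q(I,J)$ of two subsets. The linear forms $t_{w(i)}-t_{w(i+1)}$ in \eqref{eq:u} are independent, so the image of $Q$ is zero if and only if
\begin{equation}\label{eq:nested}
Q(I,J)=0\qquad\text{whenever } I\subset J.
\end{equation}

We have $\F=\bigoplus_P\F_P$, where $P$ runs over the blocks, the bridges and the single level $n$, and $\F_P$ consists of the functions supported on the levels of $P$. Condition \eqref{eq:nested} holds separately for the part of $Q$ belonging to each pair $P,P'$. So we may assume that $Q$ belongs to one pair.

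\smallskip\noindent
\textbf{Case 1: $P$ is not a block.} Then $\F_P$ has the basis $\delta_J=\one[\,I=J\,]$. If $P'=P$, then $Q$ is a combination of products $\delta_I\delta_J$ with $I\neq J$. If $P'\ne P$, then $Q=\sum_J\delta_J\zeta_J$, where $\zeta_J\in\F_{P'}$ vanishes on the sets comparable with $J$. In both cases each product satisfies \eqref{eq:nested}, so $Q$ maps into $K_0$.

\smallskip\noindent
\textbf{Case 2: $P$ and $P'$ are different blocks.} Suppose that $P$ is to the left of $P'$. Its levels then lie in $[1,n-3]$. In this case $I$ and $J$ denote sets whose sizes are levels of $P$ and $P'$ respectively, and $\chi_k(I)=\one[\,k\in I\,]$. By \eqref{eq:affine} for $P'$, the function
\[
g_{ab}(I):=Q(I,U+a)-Q(I,U+b)
\]
does not depend on $U$, where $a,b\notin U$ and $|U|+1$ is a level of $P'$. It belongs to $\F_P$. If $a,b\notin I$, we can take $U\supset I$, and so $g_{ab}(I)=0$.

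Write $g_{ab}$ in the form \eqref{eq:affine}. Exchanging one element of $I$ shows that the $m_k$ with $k\neq a,b$ are all equal. We may take them to be zero, and then the $\gamma_j$ are zero as well. Thus $g_{ab}$ is a combination of $\chi_a$ and $\chi_b$. The $\chi_k$ are linearly independent and $g_{ab}+g_{bk}=g_{ak}$. It follows that $g_{ab}=c_a\chi_a-c_b\chi_b$ for some constants $c_1,\dots,c_n$. Consequently
\[
Q(I,J)+\sum_kc_k\,\chi_k(I)\bigl(1-\chi_k(J)\bigr)
\]
depends on $J$ only through $|J|$. It vanishes for $J\supset I$, so it vanishes identically. Each product $\chi_k(I)(1-\chi_k(J))$ satisfies \eqref{eq:nested}, so again $Q$ maps into $K_0$.

\smallskip\noindent
\textbf{Case 3: $P=P'=[l,r]$ is a block.} We show that the solutions of \eqref{eq:nested} form a space of dimension at most one. Regard $Q$ as a symmetric bilinear form $(\ ,\ )$ on the dual of $\F_P$. This dual is spanned by the evaluations $v_I$, and $\varepsilon_{ab}:=v_{U+a}-v_{U+b}$ is independent of $U$. Put $\nu_{ab}=(\varepsilon_{ab},\varepsilon_{ab})$. All $v_I$ are isotropic, so
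\begin{equation}\label{eq:nu}
2(v_I,\varepsilon_{ab})=\nu_{ab}\qquad(a\in I,\ b\notin I).
\end{equation}
For distinct $a,b,k$, choose $I$ of size $l$ which contains $a$ and avoids $b,k$. This is possible since $1\le l\le n-2$. Both $v_{I+b}$ and $v_{I+k}$ are orthogonal to $v_I$, so \eqref{eq:nu} gives $\nu_{ab}=\nu_{ak}$. Hence all $\nu_{ab}$ have a common value $\nu$.

Suppose that $\nu=0$. For a fixed $I$, the $\varepsilon_{ab}$ occurring in \eqref{eq:nu} span all the $\varepsilon_{ab}$. So every $\varepsilon_{ab}$ is in the radical, and $Q(I,J)$ depends only on $|I|$ and $|J|$. Then $Q=0$ by \eqref{eq:nested}. Thus $\nu$ determines $Q$, as required.
\end{proof}

For $Q\in K/K_0$, let $\rk Q$ be the maximum of the ranks of $Q|_\Lambda$ over all linear subspaces $\Lambda\subset Z$. The next two lemmas will identify the forms $q_B$ and the faces from the ring alone.

\begin{lemma}\label{lem:rank}
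We have $\rk q_B=|B|-1$. If $Q=\sum_Cc_Cq_C$ has $c_B\neq0$ and at least one other nonzero coefficient, then $\rk Q\ge|B|$.
\end{lemma}

\begin{proof}
Let $B=[l,r]$ and let $\Lambda\subset Z$ be a linear subspace. Put $\mu=l-|I_l|$ and $\mu'=|I_r|-r+1$. By \eqref{eq:weight}, on $\Lambda$ we have
\[
q_B=\mu x_l^2+\sum_{l<i<r}x_i^2+\mu'x_r^2,\qquad \mu x_l+\sum_{l<i<r}x_i+\mu'x_r=0 .
\]
So $q_B|_\Lambda$ has rank at most $|B|-1$, and equality holds on a face of $B$.

Now let $c_C\ne0$ with $C\neq B$. Choose $j$ with $\{j,j+1\}\subset C\setminus B$, and any $w\in\Sn$. Let $\Lambda$ be spanned by $e(w,j)$ and the face of $B$ defined by $w$. The class $e(w,j)$ lies in a face of $C$. By \eqref{eq:orth} and Lemma~\ref{lem:face}, $\Lambda$ is contained in $Z$, and $Q|_\Lambda$ is the orthogonal sum of $c_B|x|^2$ on the face and a nonzero form on a line. Its rank is $|B|$.
\end{proof}

\begin{lemma}\label{lem:recognize}
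Let $B$ be a block, and let $\Pi\subset N$ be a subgroup with $\R\Pi\subset Z$. Suppose that $q_C$ vanishes on $\Pi$ for all $C\ne B$, and that $(\Pi,q_B)$ is isometric to the root lattice $A_{|B|-1}$. Then $\Pi$ is a face of $B$.
\end{lemma}

\begin{proof}
Let $B=[l,r]$. By \eqref{eq:sum}, we have $\lambda_l=0$ and $\lambda_r=|x|^2=q_B$ on $\Pi$. If $e$ is a root of $\Pi$, then $x(e)$ has exactly two nonzero entries, $1$ and $-1$. Let $i<j$ be their positions. If $i<l$, then $\lambda_l(e)\in\{1,2\}$. If $j>r$, then $\lambda_r(e)\in\{0,1\}$. Both are impossible, so $x(e)\in A(B)$. Thus $x$ embeds $\Pi$ isometrically into $A(B)$. The embedding is onto, since the two lattices have the same rank and determinant.

Apply Lemma~\ref{lem:Z} to $\R\Pi$. Equation \eqref{eq:weight} gives $|I_l|=l-1$ and $|I_r|=r$, and part (2) gives $I_l\subset I_r$. Points of $\Pi$ and $\Pi(I_l,I_r)$ with the same image under $x$ then have the same values of all $a_{c,k}$. Hence $\Pi=\Pi(I_l,I_r)$ by part (3).
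\end{proof}

\subsection{Products}

Let $Y=X(h_1)\times\dots\times X(h_s)$ with all $h_i$ connected, and define $N$, $K$, $K_0$, $Z$ and $\rk$ for $Y$ in the same way. By the blocks and faces of $Y$ we mean those of its factors. We write $|x|^2$ for the sum of the corresponding forms of the factors.

\begin{lemma}\label{lem:product}
The set $Z$ is the product of the corresponding sets of the factors, and $|x|^2=\sum_Bq_B$ on $Z$. Proposition~\ref{prop:K} and Lemmas~\ref{lem:rank} and~\ref{lem:recognize} hold for $Y$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $K$ is the direct sum of the spaces $K$ of the factors. A product of real linear forms in $K$ vanishes on every face, as in Lemma~\ref{lem:face}. By Proposition~\ref{prop:K}, it therefore lies in the sum of the spaces $K_0$ of the factors. So $K_0$ equals this sum. This proves the first sentence and Proposition~\ref{prop:K} for $Y$.

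In Lemma~\ref{lem:rank}, the upper bound follows by projecting to the factor containing $B$. For the lower bound, if $C$ belongs to another factor, we replace $e(w,j)$ by any root in a face of $C$. In Lemma~\ref{lem:recognize}, the projection of $\Pi$ to a factor not containing $B$ has $|x|^2=0$ by \eqref{eq:sum}. This projection is zero by Lemma~\ref{lem:Z}~(3), so we are reduced to one factor.
\end{proof}

\section{Cohomological rigidity of $X(h)$}

In Sections~\ref{subsec:block} and~\ref{subsec:position}, $Y$ and $Y'$ are products as above. We fix a graded ring isomorphism $H^*(Y)\cong H^*(Y')$ and use it to identify their $N$, $K$, $K_0$ and $Z$. Other objects attached to $Y'$ carry a prime.

\subsection{The graph of a block}\label{subsec:block}

We first recover a graph without interior cuts from its ideal. The argument follows Wu's derivation of characteristic classes from Steenrod operations and Poincar\'e duality (see \cite[\S11]{MSt}), with derivations in place of the operations.

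\begin{lemma}\label{lem:Wu}
Let $h$ and $h'$ be connected Hessenberg functions on $[n]$, $n\ge3$, whose only cuts are $1$ and $n$. If a permutation $\sigma$ of the variables carries $\mathfrak a_h$ to $\mathfrak a_{h'}$, then $\sigma$ is a graph isomorphism $G_h\to G_{h'}$.
\end{lemma}

\begin{proof}
Relabel the vertices and variables of $h'$ so that $\sigma$ is the identity. Let $\mathfrak a$ be the common ideal, and let $E$ and $E'$ be the two edge sets. Both $|E|$ and $|E'|$ equal the top degree $d$ of $\Q[x_1,\dots,x_n]/\mathfrak a$. On polynomials of degree $d$, the functionals $\langle\ \rangle_h$ and $\langle\ \rangle_{h'}$ of \eqref{eq:loc} are nonzero and have the same kernel, so they are proportional.

For $p=1,2$, the derivation $L_p=\sum_ix_i^{p+1}\partial/\partial x_i$ commutes with permutations of the variables. It satisfies $L_p\Delta_h=\omega_p\Delta_h$, where
\[
\omega_1=\sum_{\{i,j\}\in E}(x_i+x_j),\qquad \omega_2=\sum_{\{i,j\}\in E}(x_i^2+x_ix_j+x_j^2).
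\]
If $g$ has degree $d-p$, then the symmetrization of $g/\Delta_h$ is zero. Applying $L_p$ to this identity gives $\langle L_pg\rangle_h=\langle\omega_pg\rangle_h$. The same holds for $h'$, so $\langle(\omega_p-\omega_p')g\rangle_h=0$ for all such $g$. By Poincar\'e duality, $\omega_p-\omega'_p\in\mathfrak a$.

In degrees at most two, $\mathfrak a$ is generated by $\sum x_i$ and $\sum x_i^2$. For $p=1$ we find that the vertex degrees in the two graphs differ by a constant. The constant is zero since $|E|=|E'|$. For $p=2$ we then find
\[
\sum_{\{i,j\}\in E}x_ix_j-\sum_{\{i,j\}\in E'}x_ix_j=\Bigl(\sum_ix_i\Bigr)\Bigl(\sum_ic_ix_i\Bigr)+c\sum_ix_i^2
\]
for some constants $c_i$ and $c$. The coefficient of $x_i^2$ gives $c_i=-c$, so every $x_ix_j$ with $i<j$ has coefficient $-2c$. These coefficients add up to $|E|-|E'|=0$. Hence $c=0$ and $E=E'$.
\end{proof}

\begin{proposition}\label{prop:blocks}
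There is a bijection $B\mapsto B'$ from the blocks of $Y$ to those of $Y'$ with the following properties.
\begin{itemize}
\item[(1)] We have $|B|=|B'|$, and the faces of $B$ are exactly the faces of $B'$.
\item[(2)] For each face $\Pi$ of $B$, there is a graph isomorphism $\sigma_\Pi:B\to B'$ such that $x'_{\sigma_\Pi(i)}=\pm x_i$ on $\Pi$ for all $i\in B$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Both $\{q_B\}$ and $\{q'_{B'}\}$ are bases of $K/K_0$. A nonzero term in the determinant of the transition matrix gives a bijection $B\mapsto B'$ such that $q_B$ occurs in $q'_{B'}$. By Lemma~\ref{lem:rank}, we have $|B'|\ge|B|$, and the inequality is strict unless $q'_{B'}$ is a multiple of $q_B$ in $K/K_0$. In particular $\sum|B'|\ge\sum|B|$. By symmetry these sums are equal. Hence $|B'|=|B|$ and $q'_{B'}=c_Bq_B$ on $Z$, with $c_B\neq0$.

Let $e$ be a root in a face of $B$. Then $|x'(e)|^2=\sum_Cc_Cq_C(e)=2c_B$ is a nonnegative even integer. So $c_B$ is a positive integer. The same is true of $1/c_B$ by symmetry, and thus $c_B=1$. Now Lemmas~\ref{lem:face} and~\ref{lem:recognize} show that $B$ and $B'$ have the same faces.

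(2) The maps $x$ and $x'$ are isometries from $(\Pi,q_B)$ onto $A(B)$ and $A(B')$. Every isometry of a root lattice of type $A$ is a permutation of the coordinates, up to an overall sign. This gives a bijection $\sigma_\Pi$ with $x'_{\sigma_\Pi(i)}=\pm x_i$ on $\Pi$, where the sign does not depend on $i$.

Take all polynomial relations among the elements of $H^2(Y;\Q)$ and restrict them to $\Pi\otimes\Q$. The resulting ideal depends only on the ring and on $\Pi$. We claim that its preimage in $\Q[x_l,\dots,x_r]$ is $\mathfrak a_{h_B}$, where $B=[l,r]$. It is contained in $\mathfrak a_{h_B}$, because a relation on $Y$ restricts to a relation on $X(h_B)$. Conversely, $x_l+\dots+x_r$ vanishes on $\Pi$, and the relations $f_l,\dots,f_{r-1}$ restrict to the remaining generators of $\mathfrak a_{h_B}$.

The same description holds for $B'$. The ideals are homogeneous, so $\sigma_\Pi$ carries $\mathfrak a_{h_B}$ to $\mathfrak a_{h'_{B'}}$. By Lemma~\ref{lem:Wu}, it is a graph isomorphism.
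\end{proof}

\subsection{The positions of the blocks}\label{subsec:position}

Let $B=[l,r]$ be a block of a factor $X(h)$ of size $n$. An \textbf{end} of $B$ is the pair $(B,l)$ if $l>1$, or the pair $(B,r)$ if $r<n$. So a block has zero, one or two ends. The \textbf{height} $p(\alpha)$ of an end $\alpha$ is $l-1$ in the first case and $r$ in the second. It lies in $[1,n-1]$.

Each face $\Pi=\Pi(I,J)$ of $B$ has a \textbf{side} at each end $\alpha$. If $\alpha$ is the only end, the side is $\Pi$ itself. If there is another end $(B,c)$, the side is $\Pi\cap\{x_c=0\}$. By \eqref{eq:intersection}, the side at $(B,l)$ depends only on $I$, and the side at $(B,r)$ depends only on $J$. We call this set the \textbf{label} of the side. By Lemma~\ref{lem:face}~(3), the side determines its label. Thus the sides at $\alpha$ correspond bijectively to the subsets of $[n]$ of size $p(\alpha)$.

\begin{lemma}\label{lem:ends}
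There is a bijection $\alpha\mapsto\alpha'$ from the ends of $B$ to those of $B'$, induced by every $\sigma_\Pi$, such that the sides at $\alpha$ are the sides at $\alpha'$. The factors containing $B$ and $B'$ have the same size $n$. If $B$ has an end, then exactly one of the following holds:
\begin{itemize}
\item[$(+)$] $B'=[l,r]$, and each end $(B,c)$ is sent to $(B',c)$, so that $p(\alpha')=p(\alpha)$;
\item[$(-)$] $B'=[n+1-r,n+1-l]$, and each end $(B,c)$ is sent to $(B',n+1-c)$, so that $p(\alpha')=n-p(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=|B|$. Consider the sublattices of corank one in a face $\Pi$ which are intersections with other faces of $B$. By \eqref{eq:intersection}, they are exactly the sublattices $\Pi\cap\{x_c=0\}$ for the ends $(B,c)$. Since $m\ge3$, the forms $x_i|_\Pi$ with $i\in B$ are pairwise non-proportional. So $\sigma_\Pi$ maps the ends of $B$ bijectively to those of $B'$.

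If there is no end, both factors have size $m$. If there is one end, then $B$ is $[1,m]$ or $[n-m+1,n]$, and it has $\binom nm$ faces. This number determines $n$, and all the claims follow.

Suppose that there are two ends. Form the graph whose vertices are the sides and in which each face joins its two sides. It is the same graph for $B$ and $B'$. It is the inclusion graph between the subsets of sizes $l-1$ and $r$, so it is connected and has a unique bipartition. This gives a bijection of ends which does not depend on $\Pi$.

A side at $(B,l)$ lies in $\binom{n-l+1}{m}$ faces, and a side at $(B,r)$ lies in $\binom rm$ faces. Hence the numbers $n-l+1$ and $r$, attached to the left and right ends respectively, are preserved by the bijection. Their sum is $n+m$, so $n$ is preserved. We obtain $(+)$ if the left end goes to the left end, and $(-)$ otherwise.
\end{proof}

We call two sides $E$ and $F$ \textbf{compatible} if $\R E+\R F\subset Z$. This notion is the same for $Y$ and $Y'$.

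\begin{lemma}\label{lem:compatible}
Let $E$ and $F$ be sides at ends $(B,c)$ and $(C,c')$ of different blocks.
\begin{itemize}
\item[(1)] If $B$ and $C$ belong to different factors, then $E$ and $F$ are compatible.
\item[(2)] If they belong to the same factor and $c=c'$, then $E$ and $F$ are not compatible.
\item[(3)] If they belong to the same factor and $c\ne c'$, then $E$ and $F$ are compatible if and only if one of their labels contains the other.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:product}. Suppose that the blocks belong to the same factor and that $\Lambda=\R E+\R F$ lies in $Z$. Since $x_c|_E\ne0$ and $x_{c'}|_F\ne0$, the sets $I_c$ and $I_{c'}$ attached to $\Lambda$ are the two labels. If $c=c'$, the labels have sizes $c$ and $c-1$, a contradiction. If $c\neq c'$, they are nested by Lemma~\ref{lem:Z}~(2).

Conversely, let $c\neq c'$ and suppose that the labels are nested. Choose $w$ such that both labels are of the form $w[i]$. Let $B^\circ$ be the interval $B$ with its other end removed, if it has one, and define $C^\circ$ likewise. By Lemma~\ref{lem:face}~(1), $E$ is spanned by the $e(w,i)$ with $\{i,i+1\}\subset B^\circ$, and $F$ is spanned by those with $\{i,i+1\}\subset C^\circ$. The intervals $B^\circ$ and $C^\circ$ are disjoint because $c\neq c'$. Each form in $K_0$ vanishes on $E$ and on $F$, so it vanishes on their sum by \eqref{eq:orth}.
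\end{proof}

\begin{proposition}\label{prop:factors}
There is a bijection between the factors of $Y$ which have a block and the factors of $Y'$ which have a block, such that corresponding factors have isomorphic graphs.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For any $p,q\in[1,n-1]$ there are non-nested subsets of $[n]$ of sizes $p$ and $q$. By Lemma~\ref{lem:compatible}, two different blocks therefore belong to the same factor if and only if they have a pair of incompatible sides. So $B\mapsto B'$ induces a bijection of the factors which have a block. Let $X(h)$ and $X(h')$ correspond. They have the same size $n$ by Lemma~\ref{lem:ends}. If $[n]$ is a block, we are done by Proposition~\ref{prop:blocks}. Otherwise each block of $h$ has a sign $(+)$ or $(-)$.

\smallskip\noindent
\textbf{Step 2.} We show that all blocks of $h$ have the same sign. Suppose that $B$ and $C$ have opposite signs. Replacing $h$ or $h'$ by its transpose reverses all signs, so we may assume that $B$ has sign $(+)$.

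First suppose that $B$ and $C$ have ends $\alpha$ and $\beta$ whose heights $p$ and $q$ both differ from $n/2$. The heights of $\alpha'$ and $\beta'$ are $p$ and $n-q$. If there is no compatible pair of sides at $\alpha$ and $\beta$, then case (2) of Lemma~\ref{lem:compatible} occurs for both $h$ and $h'$. This gives $|p-q|=1=|p-(n-q)|$, which forces $p=n/2$ or $q=n/2$, a contradiction.

Hence case (3) occurs for both. Let $\theta(p,q)$ be the number of nested pairs $(I,J)$ with $|I|=p$ and $|J|=q$, in either order of inclusion. Counting compatible pairs gives $\theta(p,q)=\theta(p,n-q)$. Since $\theta(p,q)=\theta(q,p)=\theta(n-p,n-q)$, we may assume in this equality that $1\le p\le q<n/2$. But then
\[
\theta(p,q)=\binom nq\binom qp<\binom nq\binom{n-q}p=\theta(p,n-q),
\]
which is again a contradiction.

In the remaining case, one of the two blocks has a single end, of height $n/2$. After renaming and taking transposes, we may assume that $B=B'=[1,n/2]$ and that $C$ has sign $(-)$. Then $C\subset[n/2,n]$, so $C'\subset[1,n/2+1]$. As $|C'|\ge3$, the distinct blocks $B'$ and $C'$ share at least two vertices. This is impossible.

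\smallskip\noindent
\textbf{Step 3.} After replacing $h'$ by its transpose if necessary, all signs are $(+)$. Then $h$ and $h'$ have the same blocks, and hence the same bridges. Choose a face $\Pi$ of each block $B$. The graph isomorphism $\sigma_\Pi$ fixes the ends of $B$, and these are the only vertices of $B$ which lie in another block or in a bridge. So the maps $\sigma_\Pi$, extended by the identity outside the blocks, form an isomorphism $G_h\to G_{h'}$.
\end{proof}

\subsection{The classification}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $h$ and $h'$ be arbitrary Hessenberg functions. The following are equivalent:
\begin{itemize}
\item[(1)] $H^*(X(h);\Z)$ and $H^*(X(h');\Z)$ are isomorphic as graded rings;
\item[(2)] $X(h)$ and $X(h')$ are homotopy equivalent;
\item[(3)] $X(h)$ and $X(h')$ are diffeomorphic;
\item[(4)] the graphs $G_h$ and $G_{h'}$ are isomorphic.
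\end{itemize}
If $h$ is connected, these conditions hold if and only if $h'=h$ or $h'=h^*$.
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. The implication (4)$\Rightarrow$(3) and the last sentence follow from Proposition~\ref{prop:Roberts} and the description of the components in Section~\ref{subsec:graphs}.

Assume (1). The total rank of the cohomology is $n!$, so $h$ and $h'$ have the same size. The isomorphism maps primitive idempotents to primitive idempotents, so it gives an isomorphism $H^*(Y)\cong H^*(Y')$ for components $Y\subset X(h)$ and $Y'\subset X(h')$. A connected Hessenberg function has no block if and only if its graph is a path. By Proposition~\ref{prop:factors}, the components of $G_h$ and $G_{h'}$ which are not paths agree up to isomorphism.

Divide the common Poincar\'e polynomial of $Y$ and $Y'$ by those of the corresponding factors. What remains is the product of the Eulerian polynomials $A_k$ over the sizes $k\ge2$ of the path components. By a classical theorem of Frobenius, $A_k$ has $k-1$ distinct real roots, and they strictly separate the roots of $A_{k+1}$. So the least root of $A_k$ decreases strictly with $k$. The least root of the product therefore determines the largest $k$ which occurs, and by repeated division the product determines all of them with multiplicity. Finally, the number of isolated vertices is determined by $n$. This proves (4).
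\end{proof}

Connected Hessenberg functions on $[n]$ correspond to Dyck paths of semilength $n-1$, and transposition corresponds to reflection of the path. Counting the orbits gives the following.

\begin{corollary}
The connected regular semisimple Hessenberg varieties in $Flag(\C^n)$ fall into exactly
\[
\frac12\left(\frac1n\binom{2n-2}{n-1}+\binom{n-1}{\lfloor(n-1)/2\rfloor}\right)
\]
diffeomorphism types, no two of which are homotopy equivalent.
\end{corollary}

\begin{remark}
The integral lattice $N$ is used in Lemma~\ref{lem:recognize} and Proposition~\ref{prop:blocks}, so the proof does not cover rational coefficients. Also, Theorem~\ref{thm:main} does not assert that a given ring isomorphism is induced by a diffeomorphism.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHHM} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019), no. 17, 5316--5388.

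\bibitem{AHM} H. Abe, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\ldots,n)$}, arXiv:1704.00934.

\bibitem{AN} A. Abreu and A. Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A 180 (2021), 105407.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{AMS} A. Ayzenberg, M. Masuda and T. Sato, \emph{The second cohomology of regular semisimple Hessenberg varieties from GKM theory}, arXiv:2203.11580.

\bibitem{BC} P. Brosnan and T. Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018), 955--1001.

\bibitem{BEH} P. Brosnan, L. Escobar, J. Hong, D. Lee, E. Lee, A. Mellit and E. Sommers, \emph{Automorphisms and deformations of regular semisimple Hessenberg varieties}, preprint, 2024.

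\bibitem{CHL} S. Cho, J. Hong and E. Lee, \emph{Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety}, arXiv:2107.00863.

\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, preprint, 2022.

\bibitem{DPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992), 529--534.

\bibitem{DHH} X. Deng, P. Hell and J. Huang, \emph{Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs}, SIAM J. Comput. 25 (1996), 390--403.

\bibitem{DMR} M. Develin, J. L. Martin and V. Reiner, \emph{Classification of Ding's Schubert varieties: finer rook equivalence}, Canad. J. Math. 59 (2007), 36--62.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

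\bibitem{GP} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.

\bibitem{JMSSZ} D. Jang, M. Masuda, T. Sato, H. Zeng et al., \emph{Automorphisms of GKM graphs and regular semisimple Hessenberg varieties}, preprint, 2024.

\bibitem{MSa} M. Masuda and T. Sato, \emph{Regular semisimple Hessenberg varieties with cohomology rings generated in degree two}, arXiv:2301.03762.

\bibitem{MSZ} M. Masuda, T. Sato and H. Zeng, \emph{Unipotent radicals of automorphism groups of regular semisimple Hessenberg varieties}, arXiv:2611.04130.

\bibitem{MSu} M. Masuda and D. Y. Suh, \emph{Classification problems of toric manifolds via topology}, Contemp. Math. 460 (2008), 273--286.

\bibitem{MSt} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{Ro} F. S. Roberts, \emph{On the compatibility between a graph and a simple order}, J. Combin. Theory Ser. B 11 (1971), 28--38.

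\bibitem{SW} J. Shareshian and M. L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016), 497--551.

\bibitem{Ty} J. S. Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, Contemp. Math. 460 (2008), 365--384.

\end{thebibliography}

\end{document}
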